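\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{question}{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Poly-time Computability of Infinitely Renormalizable Julia sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that a quadratic Julia set is poly-time computable whenever disks of radius $2^{-n}$ centered on it are folded within $2^{\mathrm{poly}(n)}$ iterations. This covers all infinitely renormalizable quadratic polynomials of bounded type, real or complex. In the real case we find the exact growth rate of the renormalization periods which guarantees poly-time computability. A conjecture of Dudko and Yampolsky is true up to this rate and false beyond it.
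\end{abstract}
\maketitle

\section{Introduction.}

To draw the Julia set $J_c$ of $f_c(z)=z^2+c$ with resolution $2^{-n}$, one has to decide for each pixel whether it is close to $J_c$. The set is called \emph{poly-time} if every such decision can be made in time polynomial in $n$. The usual method is to iterate the pixel until it becomes large, and it is fast only when the dynamics expands quickly.

Hyperbolic Julia sets are poly-time by the work of Braverman \cite{Br1} and Rettinger \cite{Re}. So are parabolic ones \cite{Br2}, and those with non-recurrent critical orbits \cite{Du}. Dudko and Yampolsky \cite{DY2} proved the same for maps with exponential shrinking of components, and hence for almost every real $c$. In the opposite direction, arbitrarily high complexity occurs for Siegel maps \cite{BBY}, for Cremer maps \cite{DY3}, and, as Rojas and Yampolsky showed, for real maps \cite{RY}.

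For an infinitely renormalizable map, a pixel may need exponentially many iterations. The only positive result we know here is the theorem of Dudko and Yampolsky \cite{DY1} that the Julia set of the period-doubling renormalization fixed point $F$ is poly-time. Their algorithm reads long iterates of $F$ off the fixed point equation. They expected the result to extend to the Feigenbaum polynomial and to real bounded combinatorics, and conjectured that it holds for every infinitely renormalizable real quadratic polynomial.

In this paper we show that no self-similarity is needed. For \emph{any} quadratic polynomial, $f_c^t(z)$ can be computed in time polynomial in $\log t$ and in the logarithm of the condition number of the orbit. The reason is that the distortion of $f_c^t$ is governed by the approaches of the orbit to only about $\log t$ points, namely $0$ and the points $f_c^{2^j}(0)$. This allows us to cover the plane by polynomially many disks and to store long iterates on each of them. Renormalization enters only afterwards, to estimate how many iterations are required.

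\subsection{Preliminaries on computability.}
We use the model of \cite{BY}. An \emph{oracle} for $c$ returns, on request $m$, a dyadic number within $2^{-m}$ of $c$, at a cost of $m$ time units.

\begin{Def}
The set $J_c$ is poly-time if there is a Turing machine which, given any oracle for $c$, an integer $n$ and a point $z\in2^{-n}(\mathbb Z+i\mathbb Z)$ with $|z|\le 3$, halts in time polynomial in $n$, outputs $1$ if $\dist(z,J_c)\le2^{-n}$, and outputs $0$ if $\dist(z,J_c)\ge2^{1-n}$.
\end{Def}

We write $f=f_c$, $z_u=f^u(z)$ and $c_u=f^u(0)$. The filled Julia set is $K_c$, and $P$ is the closure of $\{c_u\}_{u\ge1}$. The disk of radius $r$ about $z$ is $D(z,r)$, and $\log$ is to the base $2$. The letter $C$ denotes positive constants which may change from line to line. They are absolute in Sections 2--4.

\subsection{Renormalization and folding times.}
The map $f$ is \emph{infinitely renormalizable} if infinitely many of its iterates have quadratic-like restrictions around $0$ with connected Julia sets (we consider simple renormalizations; see \cite{DH,Mc}). Let $1=q_0<q_1<\dots$ be the periods of these restrictions, and let $p_k=q_k/q_{k-1}$ be the \emph{relative periods}. The map has \emph{bounded type} if $\sup p_k<\infty$. The Feigenbaum polynomial $f_{c_*}$, which is hybrid equivalent to $F$, has $p_k=2$ for all $k$. A \emph{window of level $k$} is the closed interval of real parameters sharing the combinatorics of the first $k$ renormalizations. Tuning identifies it with $[-2,1/4]$.

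\begin{Def}
The \emph{folding time} $\tau_c(n)$ is the least $t$ such that $f_c^t$ is injective on none of the disks $D(z,2^{-n})$, $z\in J_c$.
\end{Def}

It is finite by Montel's Theorem and compactness. Up to a bounded shift in $n$, it is a lower bound for the number of iterations needed by the escape time algorithm.

\subsection{The main result.}

\begin{mainthm}
Let $c\in\C$. If $\log\tau_c(n)$ is bounded by a polynomial in $n$, then $J_c$ is poly-time.
\end{mainthm}

Exponential shrinking of components gives $\tau_c(n)=O(n)$, so the Main Theorem contains the quadratic case of \cite{DY2}. Polynomial shrinking gives $\tau_c(n)\le 2^{Cn}$ and is already sufficient. For infinitely renormalizable maps we obtain the following.

\begin{Th}\label{ThBounded}
The Julia set of every infinitely renormalizable quadratic polynomial of bounded type is poly-time.
\end{Th}

\begin{Th}\label{ThReal}
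Let $B_k\ge2$ be a non-decreasing sequence of integers, and let $\mathcal S$ be the set of infinitely renormalizable real parameters with $p_k\le B_k$ for all $k$.
\begin{itemize}
\item[1)] If $\log B_k$ is bounded by a polynomial in $k$, then $J_c$ is poly-time for every $c\in\mathcal S$.
\item[2)] Otherwise, $J_c$ is not poly-time for a residual set of $c\in\mathcal S$.
\end{itemize}
\end{Th}

Thus the conjecture of \cite{DY1} is false, but its conclusion holds, for instance, whenever $p_k\le2^{k^{100}}$.

Several ideas below come from earlier work. Replacing a long piece of orbit by one evaluation of an analytic function is the principle of \cite{Br2} and \cite{DY1}. The slowly varying radii in Section 2 are a form of Przytycki's shrinking neighborhoods \cite{Pr}. Levin, Przytycki and Shen \cite{LPS} bounded derivatives from below by showing that too much contraction creates an attracting cycle. We use the same mechanism, but need a quasi-polynomial bound in place of their subexponential one. The strategy of Section 6, fooling a machine near a parabolic parameter, is that of \cite{RY}. What we add there is infinite renormalizability and control of the scale at which the machine errs.

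\section{The structure of inverse branches.}

We use the Koebe theorems in the following form. Let $\varphi$ be univalent in $D(0,1)$ and $|\zeta|=x$. Then the image contains $D(\varphi(0),|\varphi'(0)|/4)$, and
\[
|\varphi(\zeta)-\varphi(0)|\le\frac{x|\varphi'(0)|}{(1-x)^2},\qquad
\Big|\frac{\varphi'(\zeta)}{\varphi'(0)}\Big|^{\pm1}\le\frac{1+x}{(1-x)^3}.
\]
If $\varphi$ omits $0$, then also $|\varphi'(0)|\le4|\varphi(0)|$ and $|\varphi(\zeta)/\varphi(0)|^{\pm1}\le(1+x)^2/(1-x)^2$.

\subsection{Cuts.}
Let $|c|\le2$ and $N\ge20$. Put $\theta=4^{-N}$ and $\Theta=16\theta^{-3}$. Fix an orbit segment $(z,t)$ with $1\le t\le2^N$ and $Df^t(z)\ne0$. For $0\le u\le t$ let $\varphi_u$ be the local inverse of $f^{t-u}$ sending $z_t$ to $z_u$, and let $\Delta_u=|Df^{t-u}(z_u)|$. Let $R_u$ be the radius of the largest disk about $z_t$ to which $\varphi_u$ extends. The extension is univalent, and it omits $0$ if $u<t$. Hence $R_0\le R_1\le\dots\le R_t=\infty$ and
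\begin{equation}\label{EqR}
R_u\le4|z_u|\Delta_u\quad(u<t),\qquad f^t\text{ is injective on }D(z,R_0/4\Delta_0).
\end{equation}

We have $\varphi_u=\sqrt{\varphi_{u+1}-c}$. So if $R_u<R_{u+1}$, then $\varphi_{u+1}$ takes the value $c$ at a point of the circle $\partial D(z_t,R_u)$. That point must be $c_{t-u}$. In particular,
\begin{equation}\label{EqRP}
\dist(z_t,P)\le R_0.
\end{equation}

Call $u<t$ a \emph{cut} if $R_{u+1}\ge(1+\theta)R_u$. The time $t-1$ is always a cut. If $u$ is the first cut with $u\ge s$, then
\begin{equation}\label{EqFirst}
R_u\le(1+\theta)^tR_s\le e^{1/N}R_s .
\end{equation}
Applying the Koebe estimates to $\varphi_v$ on $D(z_t,(1+\theta)R_u)$ gives the following.

\begin{Lm}\label{LmCut}
Let $u$ be a cut. Then $|c_{t-u}-z_t|=R_u$, and for $u<v\le t$
\[
\varphi_v(c_{t-u})=c_{v-u},\qquad\Theta^{-1}\Delta_v\le|Df^{t-v}(c_{v-u})|\le\Theta\Delta_v .
\]
Moreover, $|z_u|^2=|z_{u+1}-c|\le\Theta R_u/\Delta_{u+1}$.
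\end{Lm}

\subsection{Landmarks.}
The \emph{condition number} of the segment $(z,t)$ is
\[
\kappa(z,t)=\max_{0\le u\le t}|Df^u(z)|\Big/\min_{0\le u\le t}|Df^u(z)|.
\]
Well-conditioned segments are stable under small errors.

\begin{Lm}\label{LmStable}
Let $L\ge5$, $t\le2^L$ and $\eta\le2^{-6L}$. Suppose that $|x_0-y_0|\le\eta$, and that $|x_{u+1}-f(x_u)|\le\eta$ and $|y_{u+1}-f(y_u)|\le\eta$ for $u<t$. Suppose also that $2^{-L}\le\prod_{u\le i<v}|2x_i|\le2^L$ for all $u\le v\le t$. Then for $u\le t$
\[
|x_u-y_u|\le2^{3L}\eta,\qquad\Big|\prod_{i<u}\frac{y_i}{x_i}-1\Big|\le2^{5L}\eta .
\]
\end{Lm}
\begin{proof}
The differences $e_u=y_u-x_u$ satisfy $|e_{u+1}-(x_u+y_u)e_u|\le2\eta$. Assume that $|e_i|\le2^{2L+3}\eta$ for $i<u$. Then $\sum_{i<u}|e_i/x_i|\le2^{4L+4}\eta\le1/64$. So the products of consecutive factors $|x_i+y_i|$ are at most $2^{L+1}$, and $|e_u|\le(u+1)2^{L+2}\eta\le2^{2L+3}\eta$. Both claims follow by induction.
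\end{proof}

\begin{Def}
Put $\eps=2^{-20N}$. A finite set $H\ni0$ is a \emph{set of landmarks} for $(N,t)$ if it contains a point within $\eps$ of $c_{2^j}$ whenever $2^j<t$ and $\kappa(c,2^j-1)\le2^{15N}$. Given $H$, we write
\[
\sigma(w)=\dist(w,H)+\eps,\qquad\mu(z,t)=\min_{0\le u<t}\frac{\sigma(z_u)}{|Df^u(z)|}.
\]
\end{Def}

The next statement is the key to the paper.

\begin{Prop}\label{PropLand}
Let $t\le2^N$ and $\kappa(z,t)\le4^N$, and let $H$ be a set of landmarks for $(N,t)$. Then $f^t$ is injective on $D(z,\mu(z,t)/CN^2)$.
\end{Prop}
\begin{proof}
Start with $s=0$ and repeat the following step. Let $u$ be the first cut with $u\ge s$. If $u=t-1$, stop and put $v=u$, $h=0$. Otherwise choose $j$ with $(t-u)/2\le2^j<t-u$, and put $v=u+2^j$, $h=c_{2^j}$. Stop if $R_v\ge(1+1/N)R_u$, and otherwise continue with $s=v$.

Each step at least halves $t-s$, so we stop after at most $N+1$ steps. By \eqref{EqFirst}, at that moment $R_u\le e^3R_0$. If $h=0$, then $|z_v-h|=2R_u/\Delta_v$. If $h=c_{2^j}$, then $h=\varphi_v(c_{t-u})$, and the Koebe estimate on $D(z_t,(1+1/N)R_u)$ gives $|z_v-h|\le(N+1)^2R_u/\Delta_v$. In the latter case Lemma \ref{LmCut} also gives $\kappa(c,2^j-1)\le\Theta^24^N\le2^{15N}$. So in both cases $h$ is within $\eps$ of $H$, and
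\[
\sigma(z_v)\le CN^2R_0/\Delta_v+2\eps .
\]

By Lemma \ref{LmStable} with $L=2N$, the ratio $Df^t/Df^t(z)$ has positive real part on $D(z,2^{-12N})$. So $f^t$ is injective there, and $R_0\ge2^{-12N-2}\Delta_0$. Hence $R_0/\Delta_v\ge2^{-14N-2}\ge\eps$, and the term $2\eps$ can be absorbed into the constant. Dividing by $|Df^v(z)|$ we get $\mu(z,t)\le CN^2R_0/\Delta_0$. It remains to apply \eqref{EqR}.
\end{proof}

\subsection{A lower bound on the derivative.}

\begin{Prop}\label{PropLower}
Suppose that $f$ has no attracting cycle in $\C$. Let $t\le2^N$, let $f^t$ be injective on $D(z,2^{-N})$, and let $|z_u|\le5$ for $u<t$. Then $|Df^t(z)|\ge2^{-CN^3}$.
\end{Prop}

We prove two lemmas under these hypotheses. Note that no iterate of $f$ can map a topological disk compactly into itself.

\begin{Lm}\label{LmClose}
One has $\eta_0:=\min_{u<t}|z_u|\ge2^{-CN^2}$.
\end{Lm}
\begin{proof}
Put $r=2^{-N}$. The maps $f^s$, $s<t$, are univalent and omit $0$ on $D(z,r)$. In particular $|z|\ge r$. Given $\eta\in[\eta_0,r)$, let $s\ge1$ be the first time with $|z_s|\le\eta$. Then $|Df^s(z)|\le4\eta/r$.

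Consider the segment $(z,s)$ and its first cut $u$, and put $p=s-u$. By \eqref{EqR} and \eqref{EqFirst}, $R_u\le160\eta/r$. The branch $\varphi_{u+1}$ is univalent on $D(c_p,\theta R_u)$ and sends $c_p$ to $c$. By Lemma \ref{LmCut}, the image of this disk contains the disk about $c$ of radius
\[
\theta R_u/(4\Theta\Delta_{u+1})\ge\theta|z_u|^2/4\Theta^2>\theta\eta^2/4\Theta^2 .
\]
So for a suitable $\Lambda=2^{CN}$ and every $\eta\in[\eta_0,r)$ there is $p\in[1,t)$ such that
\begin{equation}\label{EqReturn}
f^{p-1}\text{ maps }D(c,\eta^2/\Lambda^2)\text{ univalently into }D(0,\Lambda\eta).
\end{equation}
Put $\Gamma=32\Lambda^4$. For those $k\ge0$ with $\eta_k:=\Gamma^k\eta_0<r$, let $n_k$ be the time $p$ given by \eqref{EqReturn} for $\eta_k$. Then $|c_{n_k}|<\Lambda\eta_k$.

The times $n_k$ are distinct. Indeed, let $n_k=n_l=p$ with $k<l$. The Schwarz Lemma gives $|f^p(x)|\le\Lambda\eta_k+2\Lambda^3|x|^2/\eta_l$ for $|x|<\eta_l/\Lambda$. So $f^p$ maps $D(0,\eta_l/8\Lambda^3)$ compactly into itself, which is impossible.

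Next, no interval $[2^j,2^{j+1})$ contains three of these times. Suppose it contains $n_k<n_l$ and $n_i$, where $i>k,l$. Then $q=n_l-n_k$ satisfies $1\le q<n_i$. Hence $f^{q-1}$ is univalent and omits $0$ on $D(c,\eta_i^2/\Lambda^2)$. By the Koebe estimate, $|f^q|$ varies by a factor of at most $8$ on $D(0,\eta_i/2\Lambda)$. This disk contains $c_{n_k}$, and $|f^q(c_{n_k})|=|c_{n_l}|<\Lambda\eta_i/\Gamma$. So $f^q$ maps the disk compactly into itself, which is again impossible.

Therefore there are at most $2N$ indices $k$, and $\eta_0\ge r\Gamma^{-2N}$.
\end{proof}

\begin{Lm}\label{LmTwoCuts}
If $u\le v$ are cuts of $(z,t)$ with $v-u<t-v$, then $\Delta_{v+1}\le\Theta^3\Delta_{u+1}$.
\end{Lm}
\begin{proof}
We may assume $p=v-u>0$. Since $t-p>v$, the inverse branch $\psi=\varphi_{t-p}$ of $f^p$ is univalent on $D'=D(z_t,(1+\theta)R_v)$. By Lemma \ref{LmCut}, $\psi(c_{t-u})=c_{t-v}$ and $D(c_{t-u},\theta R_v)\subset D'\Subset D(c_{t-v},3R_v)$.

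If $|\psi'(c_{t-u})|\ge12/\theta$, then $\psi(D')\supset D(c_{t-v},3R_v)$, and $f^p$ maps $\psi(D')$ compactly into itself. Hence
\[
\frac{\theta}{12}<|Df^p(c_{t-v})|=\frac{|Df^{t-u-1}(c)|}{|Df^{t-v-1}(c)|}\le\Theta^2\frac{\Delta_{u+1}}{\Delta_{v+1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropLower}]
Given $s<t$, let $u$ be the first cut with $u\ge s$, and let $v$ be the last cut with $v-u<t-v$. By Lemma \ref{LmCut}, \eqref{EqFirst} and \eqref{EqR},
\[
\Delta_{u+1}\le\Theta R_u/\eta_0^2\le40\,\Theta\Delta_s/\eta_0^2 .
\]
By Lemmas \ref{LmClose} and \ref{LmTwoCuts}, $\Delta_{v+1}\le2^{CN^2}\Delta_s$. If $v+1<t$, the next cut $u'$ satisfies $t-u'\le(t-u)/2$. So if we start from $s=0$ and repeatedly replace $s$ by $v+1$, we reach $\Delta_t=1$ in at most $N+1$ steps.
\end{proof}

\section{Computing long iterations.}

In this section $c$ is any parameter with $|c|\le2$, and $N$ exceeds an absolute constant.

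\begin{Th}\label{ThFast}
There is an algorithm with an oracle for $c$ which does the following in time polynomial in $N$. It computes a set $H$ of landmarks for $(N,2^N)$, all within $\eps$ of the orbit of $0$. Given $|z|\le3$ and $1\le t\le2^N$, it then either reports failure, or returns $f^t(z)$ with error at most $2^{-N^2}$ and $\mu(z,t)$ up to a factor of $100$. It does not fail if $\kappa(z,t)\le2^N$, and it fails if $\kappa(z,t)>4^N$.
\end{Th}

Until the last paragraph of the section we assume that a set of at most $N+1$ landmarks for $(N,t)$ is given.

\subsection{Records.}
Define the \emph{gain}
\[
G_u(w)=|Df^u(w)|\,\sigma(w)/\sigma(w_u).
\]
It is multiplicative along orbits, and $\mu(w,t)=\sigma(w)/\max_{u<t}G_u(w)$. Put
\[
\varrho(a)=\sigma(a)/C_0N^3,\qquad\delta_j=2^{C_1Nj-C_2N^2}\quad(0\le j\le N),
\]
where $C_0\ll C_1\ll C_2$ are absolute constants chosen in this order. All numbers are kept to $O(N^2)$ binary digits.

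A \emph{record of level $j$} at a point $a$ consists of an integer $1\le s\le\min(2^j,t)$, a polynomial $p$ of degree less than $M=C_2N^2$, and two numbers $m_\pm$, with the following properties.
\begin{itemize}
\item[(R1)] $\kappa(a,s)\le2^{N+5}$, and $m_-$, $m_+$ equal the minimum and the maximum of $|Df^u(a)|$, $u\le s$, up to a factor $e^{(j+1)/5N}$.
\item[(R2)] $G_u(a)\le e^{3j/N}$ for $u<s$.
\item[(R3)] Either $s=2^j$, or $G_s(a)\ge1+1/N$.
\item[(R4)] $|p-f^s|\le\delta_j$ on $D(a,2\varrho(a))$.
\end{itemize}

\begin{Lm}\label{LmRecord}
Assume \textup{(R1)--(R3)}, and let $w\in D(a,4\varrho(a))$. Then $|Df^u(w)|$ for $u\le s$, and $G_u(w)$ for $u<s$, differ from their values at $a$ by a factor of at most $e^{1/10N}$. If $s<2^j$, then $G_s(w)\ge1+1/2N$.
\end{Lm}
\begin{proof}
By (R2), $\mu(a,s)\ge e^{-3}\sigma(a)$. By Proposition \ref{PropLand}, the maps $f^u$, $u\le s$, are univalent on the disk about $a$ of radius $C_0N\varrho(a)/C$. So $Df^u(w)/Df^u(a)=1+O(1/C_0N)$, and
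\[
|w_u-a_u|\le8\varrho(a)|Df^u(a)|=8G_u(a)\sigma(a_u)/C_0N^3 .
\]
Since $\sigma$ is $1$-Lipschitz, this proves the first claim when $C_0$ is large. It also gives $1/G_s(w)\le e^{1/10N}\big(1/G_s(a)+8/C_0N^3\big)$, and the second claim follows from (R3).
\end{proof}

\subsection{Building and using the records.}
Records are built when first needed and are then kept. The following two subprograms call each other.

\medskip
\noindent{\bf Run$(j,w,t')$}, where $1\le t'\le2^{j+1}$:\\
{\bf while} $t'>0$ {\bf do}\\
$(1)$ Put $i=\min(j,\lfloor\log t'\rfloor)$. Find a stored record of level $i$ at a point $a$ with $|w-a|<\varrho(a)$. If there is none, call Build$(i,w)$ and use its record.\\
$(2)$ Use $p'(w)$ and $m_\pm$ to update the derivative accumulated since the start of the run, and its smallest and largest moduli so far. If the ratio of these two exceeds $2^{N+3}$, the whole algorithm fails.\\
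$(3)$ \emph{Jump}: replace $w$ by $p(w)$ and $t'$ by $t'-s$.\\
{\bf end while}

\medskip
\noindent{\bf Build$(j,a)$}:\\
$(1)$ If $j=0$, fail unless $2^{-N-3}\le|2a|\le2^{N+3}$. Otherwise store $s=1$, the polynomial $f$ with $c$ rounded, and $m_-=\min(1,|2a|)$, $m_+=\max(1,|2a|)$, and return.\\
$(2)$ Call Run$(j-1,a,2^j)$, and interrupt it after the first jump at which the computed gain exceeds $1+3/2N$. Let $s$ be the number of iterations made, and $m_\pm$ the extreme moduli of the derivative.\\
$(3)$ Call Run$(j-1,w,s)$ for $M$ equally spaced points $w$ of the circle $|w-a|=2\varrho(a)$. Let $p$ interpolate the results. Store the record.

\medskip
The algorithm is Run$(N,z,t)$. It estimates $\max_{u<t}G_u(z)$ by the largest gain computed at the start of a jump.

\begin{proof}[Proof of Theorem \ref{ThFast}]
\emph{Number of jumps.} Suppose that all records of levels at most $j$ satisfy (R1)--(R4), and consider a run of level $j$. Fill in each jump by exact iterates. This gives an orbit with errors $O(\delta_j)$. By (R1), Lemma \ref{LmRecord} and the test in step (2), the ratios of its accumulated derivatives stay below $2^{3N}$, including the step at which it may fail. In particular, its points have modulus at most $2^{CN}$, and the gain along any part of it is at most $2^{CN}$.

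A jump with $s=2^i$ occurs at most twice for each $i$. Every other jump has gain at least $1+1/2N$, so there are $O(N^2)$ of them in a row. Thus the run makes $O(N^3)$ jumps.

\emph{Accuracy.} By (R4) and the Cauchy estimate, $p'(w)$ approximates $Df^s(w)$ with relative error $2^{CN}\delta_j$. By Lemma \ref{LmStable} with $L=3N$, the computed points differ from the true orbit by at most $2^{CN}\delta_j$. The computed derivatives and gains at the ends of jumps have relative error of the same size. For large $C_2$ these errors are below $2^{-N^2}$, which is negligible compared with the margins in all our inequalities.

We now check by induction that Build$(j,a)$ stores a genuine record. This is clear for $j=0$. For $j\ge1$, the numbers $m_\pm$ inherit the error of the lower levels, times $e^{1/10N}$ from Lemma \ref{LmRecord}. Together with the test in step (2) of Run, this gives (R1). At the start of each jump the gain is at most $1+2/N$. So for $u<s$
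\[
G_u(a)\le(1+2/N)\,e^{1/10N}e^{3(j-1)/N}\le e^{3j/N},
\]
which is (R2). The interruption rule gives (R3).

Now Lemma \ref{LmRecord} applies, and $|f^s|\le2^{CN}$ on $D(a,4\varrho(a))$. So the Taylor coefficients of $f^s$, scaled to $D(a,2\varrho(a))$, are bounded by $2^{CN-k}$. Interpolation at $M$ equally spaced points of the boundary circle therefore has error at most
\[
2^{CN-M}+M2^{CN}\delta_{j-1}\le\delta_j
\]
on that disk, if $C_1$ is large. This is (R4).

It follows that a successful run returns $f^t(z)$ with the required accuracy, and that $\kappa(z,t)\le2^{N+5}$ in this case. By (R2) and Lemma \ref{LmRecord}, the gain grows by a factor of less than $25$ inside a jump. This gives the estimate of $\mu(z,t)$.

\emph{Absence of failure.} A call Build$(i,w)$ is made only if at least $2^i$ iterations remain. So its step (2) follows a part of the calling segment, up to negligible errors. By Lemma \ref{LmRecord}, the segments in its step (3) have condition numbers at most $e^{1/5N}$ times larger. The depth of the recursion is at most $N+1$. Hence, if $\kappa(z,t)\le2^N$, every segment that is followed has condition number at most $2^{N+1}$, and no test fails.

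\emph{Running time.} A new record is not centered in the disk $D(a,\varrho(a))$ of an earlier record of the same level. Since $\sigma$ is $1$-Lipschitz, the disks $D(a,\varrho(a)/3)$ of one level are disjoint. The values $\sigma(a)$ lie in $O(N)$ dyadic ranges, and each range accounts for $O(|H|N^6)$ such disks. So there are polynomially many records. Apart from nested calls to Build, each record costs at most $M+1$ runs of $O(N^3)$ jumps. The total time is polynomial in $N$.

\emph{Computing the landmarks.} Put $N'=15N$, and start with $H$ consisting of $0$ and an approximation of $c_1=c$. For $j=1,\dots,N-1$ in turn, run the above algorithm with parameter $N'$ on the segment $(c,2^j-1)$, and add the result to $H$. At each stage $H$ is a set of landmarks for $(N',2^j-1)$, since it contains $2^{-20N'}$-approximations of all $c_{2^i}$ with $i<j$. Stop at the first failure. It implies that $\kappa(c,2^i-1)>2^{15N}$ for this and all later indices $i$. So the final $H$ is a set of landmarks for $(N,2^N)$.
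\end{proof}

\section{The algorithm.}

If $0\notin J_c$, then $f$ is hyperbolic or has a parabolic cycle, and $J_c$ is poly-time by \cite{Br1,Re,Br2}. So assume $0\in J_c$. Then $J_c$ is connected, $f$ has no attracting cycle, and the orbit of $0$ lies in $J_c$.

Fix $m\ge\max(n,20)$ and put $r=2^{-n-1}$, $T=2^m$, $N=C_3m^3$, where $C_3$ is a large absolute constant. Given $w$ with $|w|\le3$, call a time $t\ge1$ \emph{good} if the algorithm of Theorem \ref{ThFast} succeeds on $(w,t)$ and returns a point of modulus at most $4$. The time $0$ is good by convention.

\medskip
\noindent{\bf Main subprogram:}\\
$(1)$ If $T$ is good, put $t=T$. Otherwise find by bisection a time $t\le T$ which is not good while $t-1$ is good.\\
$(2)$ If the algorithm succeeds on $(w,t)$ and its estimate of $\mu(w,t)$ is at least $r/1600$, output ``far''.\\
$(3)$ Otherwise output ``near''.

\begin{Prop}\label{PropOutput}
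There is an absolute constant $C$ such that the following holds if $2^m\ge\tau_c(n+\lceil C\log m\rceil)$. The output is ``far'' when $\dist(w,J_c)\ge r$, and ``near'' when $\dist(w,J_c)<r/CN^2$.
\end{Prop}
\begin{proof}
Since $|f(x)|>|x|$ for $|x|>2$, step (1) guarantees that $|w_u|\le5$ for $u<t$. Hence $|w_t|\le27$.

Let $\dist(w,J_c)\ge r$. We claim that $f^t$ is injective on $D(w,r/4)$. Bounded Fatou components are simply connected and contain no critical point, so $f$ is injective on each of them. If $w$ escapes, let $h$ be a branch of the logarithm of the B\"ottcher coordinate on $D(w,r)$. Then $\operatorname{Re}h>0$ and $2^t\operatorname{Re}h(w)\le\ln29$. By the Borel--Carath\'eodory inequality, $2^th$ varies by at most $\frac43\ln29<2\pi$ on $D(w,r/4)$. So $\exp(2^th)$ is injective there, which proves the claim.

The One-Quarter Theorem now gives, for $u\le t$,
\[
r|Df^u(w)|/16\le\dist(w_u,J_c)\le\min(29,\sigma(w_u)).
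\]
Here we used that $H$ lies within $\eps$ of $J_c$. Thus $\mu(w,t)\ge r/16$. Proposition \ref{PropLower}, applied with $m+3$ in place of $N$, gives $|Df^u(w)|\ge2^{-Cm^3}$. So $\kappa(w,t)\le2^N$, and the output is ``far''.

Conversely, let the output be ``far''. Then $\kappa(w,t)\le4^N$, and by Proposition \ref{PropLand} the map $f^t$ is injective on a disk $D(w,r/CN^2)$. If $t=T$, the concentric disk of half the radius misses $J_c$, by the definition of $\tau_c$. If $t<T$, then $|w_t|>3$. The map $f^{t-1}$ is univalent and omits $0$ on our disk, and $|w_{t-1}|\le5$. So on a concentric disk, smaller by an absolute factor, we have $|f^t-w_t|<1$. All points of this smaller disk escape.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Choose a polynomial $m=m(n)$ for which the hypothesis of Proposition \ref{PropOutput} holds. Given a pixel $z$, run the main subprogram at the points $w$ of a grid of mesh $r/2CN^2$ with $|w-z|\le3r$ and $|w|\le 3$. Output $1$ if some answer is ``near'', and $0$ otherwise. If $\dist(z,J_c)\le2r$, then some grid point is within $r/CN^2$ of $J_c$. If $\dist(z,J_c)\ge4r$, then all grid points are at distance at least $r$ from $J_c$. So the output is correct. We have used Theorem \ref{ThFast} only $O(mN^4)$ times.
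\end{proof}

\section{Folding times of infinitely renormalizable maps.}

Let $f$ be infinitely renormalizable, and either real or of bounded type. In this section constants may depend on $c$. We prove:

\begin{Prop}\label{PropTau}
One has $\tau_c(n)\le2^{Cn}q_{\lceil Cn\rceil}^2$ for $n\ge1$.
\end{Prop}

Since $\log q_k\le k\max_{j\le k}\log p_j$, this and the Main Theorem give Theorem \ref{ThBounded} and part 1) of Theorem \ref{ThReal}.

\subsection{A priori bounds.}
Let $P_k$ be the closure of $\{c_{jq_k}\}_{j\ge1}$, so that $0\in P_k$, and put $d_k=\diam P_k$. We use the following known facts. There are $a\in(0,1)$, a set $\mathcal L$ containing at least one of any two consecutive levels, and renormalizations $g_k=f^{q_k}:U_k\to V_k$, $k\in\mathcal L$, such that:
\begin{itemize}
\item[(B1)] $\operatorname{mod}(V_k\setminus\overline U_k)\ge a$, $\diam U_k\le d_k/a$, and $U_k$ contains the $ad_k$-neighborhood of $P_k$;
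\item[(B2)] $c_u\in V_k$ only if $q_k$ divides $u$;
\item[(B3)] $d_{k+j}\le a^{-1}(1-a)^jd_k$ for all $k,j$.
\end{itemize}
For bounded type, in addition:
\begin{itemize}
\item[(B4)] $d_k\ge a^k$ for $k\ge1$, and for each $\delta\le1$ the set $P$ splits into pieces of diameter at most $\delta$ at mutual distances at least $a\delta$.
\end{itemize}

For bounded type, the a priori bounds are due to Kahn \cite{Ka} and D.~Dudko and Lyubich \cite{DL}. They imply (B1)--(B4) at all levels; see \cite[Chapter 8]{Mc} and \cite[\S2]{AL}. For real maps, (B3) is a part of Sullivan's real bounds \cite[Chapter VI]{MS}. The bound on the modulus is proved in \cite{LS,LY}, and the rest of (B1) is obtained by shrinking the domains.

We recall how to get (B2) for real maps (compare \cite{Ly1}). Take $\R$-symmetric domains, and replace $V_k$ by $V'=g_k^{-2}(V_k)$. Suppose that $V'$ contains a point $x\in P$ of a non-central periodic interval $I$ of level $k$. Since $V'\cap\R$ is an interval, it contains an endpoint $e$ of $I$. The endpoint $g_k(e)$ of $I$ is then a fixed point of $g_k$ in $U_k$. So $I$ touches the central interval, and $p_k=2$. Moreover, $x$ and $g_k(x)$ lie in $U_k$, hence between this fixed point and the turning point of $f^{q_k}|_I$. This is impossible if $p_{k+1}=2$, because postcritical points then alternate around the other fixed point of $f^{q_k}|_I$. So we may take $\mathcal L=\{k:p_k>2\text{ or }p_{k+1}=2\}$.

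\subsection{The orbit of an unfolded disk.}
Let $z\in J_c$ and $r=2^{-n}$, and let $f^T$ be injective on $D(z,r)$. We have to bound $T$. For $u<T$ the map $f^u$ omits $0$ on this disk, so
\begin{equation}\label{EqUpper}
|Df^u(z)|\le4|z_u|/r .
\end{equation}

\begin{Lm}\label{LmDepth}
There is a level $k\in\mathcal L$ with $k\le Cn$ such that $z_t\notin U_k$ for all $t<T$.
\end{Lm}
\begin{proof}
Suppose the orbit first enters $U_k$ at a time $t_k<T$. Then $V_k$ pulls back univalently along it. Otherwise the pullback at some time $u<t_k$ contains $0$. By (B2) it is then of the form $g_k^{-j}(V_k)\subset U_k$, and so $z_u\in U_k$.

Let $w_k$ be the pullback of $0$, and put $\varrho_k=d_k/|Df^{t_k}(z)|$. By (B1) and the Koebe estimates, $|z-w_k|\le C\varrho_k$, and $f^{t_k}$ maps $D(w_k,\varrho_k/C)$ univalently into $U_k$. Since $w_k\notin D(z,r)$, we get $r/C\le\varrho_k\le C$.

Consider the levels for which $\varrho_k$ lies in a given range $[\varrho,2\varrho)$. If $t_k<t_l$, then $w_k$ is a critical point of $f^{t_l}$, so $|w_k-w_l|\ge\varrho/C$. All these points lie in $D(z,C\varrho)$, so only boundedly many times $t_k$ occur. By (B3), each time is shared by boundedly many of these levels. As there are $O(n)$ ranges, the orbit enters only $O(n)$ of the domains $U_k$.
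\end{proof}

Fix such a level $k$ and put $q=q_k$.

\begin{Lm}\label{LmBlock}
If $t+q\le T$, then
\[
W:=\dist(z_t,P)\sum_{j<q}\frac{|Df^j(z_t)|}{|z_{t+j}|}\ge\frac a4,\qquad\text{and}\qquad\sum_{t\le u<t+q}\frac{|Df^u(z)|}{|z_u|}\ge\frac a{32}.
\]
\end{Lm}
\begin{proof}
Let $x\in P$ be nearest to $z_t$, and put $e_j=z_{t+j}-f^j(x)$. Then $e_{j+1}=e_j(2z_{t+j}-e_j)$. If $W\le1/2$, induction gives $|e_j|\le2|e_0||Df^j(z_t)|$, and hence $|e_j|\le2W|z_{t+j}|$, for $j<q$. For some $j<q$ we have $f^j(x)\in P_k$, while $z_{t+j}\notin U_k$. By (B1), $|e_j|\ge ad_k$, so $|z_{t+j}|\le|e_j|+d_k\le2|e_j|/a$. This proves the first inequality. The second follows from it, since $\dist(z_t,P)\le8|Df^t(z)|$ by \eqref{EqR} and \eqref{EqRP}.
\end{proof}

\subsection{Proof of Proposition \ref{PropTau} for real maps.}
Write $z_u=x_u+iy_u$ and $s_u=r|Df^u(z)|$. We claim that
\begin{equation}\label{EqSquares}
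\sum_{u<T}s_u^2/|z_u|^2\le Cn .
\end{equation}
Let $v$ be the first time with $|y_v|\le s_v/100$, or $v=T$ if there is no earlier one. Since $y_{u+1}=2x_uy_u$, for $v\ge1$ we have
\[
\prod_{u<v-1}\frac{|z_u|}{|x_u|}=\frac{|y_0|\,|Df^{v-1}(z)|}{|y_{v-1}|}\le\frac{200}r .
\]
As $\ln(|z_u|/|x_u|)\ge y_u^2/2|z_u|^2$, the terms with $u<v$ contribute at most $Cn$.

If $v<T$, then $f^{T-v}$ is univalent on $D(z_v,s_v/4)\supset D(x_v,s_v/5)$. Its Schwarzian derivative at the real point $x_v$ equals
\[
-\frac32\sum_{j<T-v}\big(Df^j(x_v)/f^j(x_v)\big)^2 .
\]
By the Kraus--Nehari inequality, its modulus is at most $150/s_v^2$. The maps $f^j$, $j<T-v$, are univalent and omit $0$ on this disk, so $|Df^j/f^j|$ has comparable values at $x_v$ and at $z_v$. Hence the terms with $u\ge v$ contribute at most $C$. This proves \eqref{EqSquares}.

By Lemma \ref{LmBlock} and the Cauchy--Schwarz inequality, every block of $q$ consecutive times contributes at least $r^2/Cq$ to \eqref{EqSquares}. Therefore $T\le Cn4^nq^2$. \qed

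\subsection{Proof of Proposition \ref{PropTau} for bounded type.}
Here $q\le2^{Cn}$ and $d_k\ge2^{-Cn}$. As in \cite{Mc} and \cite{DY1}, we use expansion in a hyperbolic metric. Put $\Omega=\C\setminus P$, and fix $\xi\in f^{-1}(P)\setminus P$. Such a point exists because $P\ne J_c$.

The map $f:\C\setminus f^{-1}(P)\to\Omega$ is a covering. Comparison with the punctured disk on the universal cover of $\Omega$ gives, for $x\notin f^{-1}(P)$,
\[
\|Df(x)\|_\Omega\ge\frac{\sinh y}y\ge1+\frac23e^{-2\ell},\qquad\text{where }\ell=\dist_\Omega(x,\xi),\quad y=-\ln\tanh\frac\ell2 .
\]

We claim that $\ell\le C\log(8/\dist(x,P))$ for $|x|\le2$. By (B4), the components of the closed $a\delta/3$-neighborhood of $P$ have diameter at most $2\delta$. Let $O_\delta$ be the unbounded component of the complement of this neighborhood. It contains all points at distance at least $3\delta$ from $P$, and it meets every circle of radius $5\delta$. Two points of $O_\delta$ at distance $O(\delta)$ can be joined by a straight segment with detours around those components. This path has diameter $O(\delta)$ and stays $a\delta/3$ away from $P$, so its endpoints are a bounded hyperbolic distance apart. Thus each point of $O_\delta$ is within bounded hyperbolic distance of $O_{2\delta}\subset O_\delta$. Doubling $\delta$ until it is of order $1$ proves the claim. Consequently,
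\begin{equation}\label{EqExpand}
\|Df(x)\|_\Omega\ge1+\big(\dist(x,P)/8\big)^C .
\end{equation}

By Lemma \ref{LmBlock}, $z_t\notin P$ for $t\le T-q$. By the same lemma, each block of $q$ consecutive times in $[0,T-2q]$ contains a time $u$ with $|Df^u(z)|\ge a|z_u|/32q\ge2^{-Cn}$. Applying the first inequality of the lemma at $u$, together with \eqref{EqUpper}, we get
\[
\dist(z_u,P)\ge ar|Df^u(z)|/16q\ge2^{-Cn}.
\]
The hyperbolic density of $\Omega$ is at most $2/\dist(\cdot,P)$, and is bounded below on $J_c$. So $\|Df^u(z)\|_\Omega\le Cq/r$ at each such time. On the other hand, by \eqref{EqExpand} this norm never decreases, and it is multiplied by at least $1+2^{-Cn}$ at each such time. Hence there are at most $2^{Cn}$ blocks, and $T\le2^{Cn}$. \qed

\section{Parameters of high complexity.}

In this section we prove part 2) of Theorem \ref{ThReal}. We look for two extremely close parameters whose Julia sets differ at a moderate scale. For both of them the critical orbit passes slowly near an almost parabolic cycle. For the first it then returns to that cycle, near which the Julia set is very dense. For the second it lands near a repelling fixed point, near which the Julia set has holes.

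\subsection{A model near $-7/4$.}
Let $\alpha$ denote the negative fixed point of $f_\gamma$.

\begin{Lm}\label{LmModel}
There are $b,C>0$ and intervals $\Gamma_\ell\subset[-7/4,-1.7]$ with disjoint interiors, defined for large $\ell$, with the following property. Each $\Gamma_\ell$ contains infinitely renormalizable parameters $\gamma',\gamma''$ with all relative periods at most $5\ell$, such that for $\ell^{-1/2}\le s\le b$:
\begin{itemize}
\item[1)] every point of $D(\gamma',s)$ is within $Cs^2$ of $J_{\gamma'}$;
\item[2)] some inverse branch $\chi$ of an iterate of $f_{\gamma''}$ maps $D(\alpha,b)$ univalently into $D(\gamma'',s)$, and $|\chi'(\alpha)|\ge s/C$.
\end{itemize}
\end{Lm}
\begin{proof}
Let $\gamma\ge-7/4$ be close to $-7/4$. Put $h=f_\gamma^3$ and $x_j=h^j(0)$, and let $\zeta\approx0.65$ be the smallest positive zero of $f_\gamma^2$. Then $h$ is an increasing homeomorphism of $I=[-\zeta,0]$ onto $[\gamma,x_1]$. Denote its inverse by $\psi$. For $\gamma=-7/4$ the map $h$ has a single fixed point $p$ in $I$. It is parabolic, and $h''(p)<0$. For $\gamma>-7/4$ we have $h(x)<x$ on $I$.

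Let $\gamma_\ell$ be the least $\gamma>-7/4$ with $x_\ell=-\zeta$, and put $\Gamma_\ell=[\gamma_\ell,\gamma_{\ell-1}]$. On $\Gamma_\ell$ the points $x_0,\dots,x_{\ell-1}$ lie in $I$, while $x_\ell$ moves from $-\zeta$ to $\gamma$. Put $\nu(x)=-\sqrt{x-\gamma}$. The iterates of $\nu$ contract $[\gamma,0]$ exponentially to $\alpha\approx-0.91$. By the Intermediate Value Theorem, each of the equations
\[
x_\ell=\nu\big(\psi^{\lfloor\ell/2\rfloor}(-\zeta)\big),\qquad x_\ell=\nu^\ell(0)
\]
has a solution in $\Gamma_\ell$. At these solutions $0$ is periodic, with period $Q$ between $4\ell$ and $5\ell$. Let $\gamma'$ and $\gamma''$ be their respective tunings by $c_*$.

Tuning does not change the signs of the first $Q-1$ iterates of $0$, and the $Q$-th iterate remains closer to $0$ than $x_1$. It follows that $\gamma',\gamma''\in\Gamma_\ell$. For $\gamma''$ the point $x_\ell$ is exponentially close to $\alpha$. For $\gamma'$ the point $\xi=f_{\gamma'}(x_\ell)$ leaves $I$ after $\ell/2+O(1)$ iterates of $h$. So $\xi$ is close to $p$, and $x_\ell\approx-1.30$.

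In both cases the gaps between $\gamma<x_\ell<x_{\ell-1}<x_{\ell-2}$ are bounded below. The branch $\psi^{\ell-2}$ is defined on $(\gamma,x_{\ell-2})$, and extends univalently to the plane slit along the rest of $\R$. It maps $[x_\ell,x_{\ell-1}]$ onto $[x_2,x_1]$. By the Koebe estimates, its derivative at $x_\ell$ is comparable to $1$. Pulling back five more times, we obtain an inverse branch $E$ with $E(x_\ell)=\gamma$ which is univalent on a disk of fixed radius about $x_\ell$ and has $|E'|\asymp1$ there. Now 2) holds with $\chi=E\circ\nu^i$, where $|\nu'(\alpha)|^i$ is a small multiple of $s$.

For 1), note that $x-h(x)$ is positive and convex near $p$. All but $O(1)$ of the points $x_j$, $j\le\ell$, lie in this region, and there the steps $x_j-x_{j+1}$ first decrease and then increase. The steps sum to less than $2$, so those with $j=\ell/2+O(1)$ are $O(1/\ell)$. Hence $\xi-h(\xi)=O(1/\ell)$. Positivity of $x-h(x)$ then forces $h'(\xi)-1=O(\ell^{-1/2})$. Thus $h(w)-w=O(s^2)$ on $D(\xi,Cs)$.

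The Green function of $K_{\gamma'}=J_{\gamma'}$ is multiplied by $8$ under $h$. By Harnack's inequality, $\dist(w,J_{\gamma'})\le\frac97|h(w)-w|$. Pulling back by $E\circ\nu$ gives 1).
\end{proof}

\subsection{Passing to a deep level.}
The set $\mathcal S$ is compact, being a nested intersection of finite unions of windows. Fix a window $W$ of level $k_0$ which meets $\mathcal S$. Constants may now depend on $W$.

\begin{Lm}\label{LmPair}
If $k$ is large and $B_k\ge2^{k^2}$, then there are $c',c''\in\mathcal S\cap W$, an integer $n\le Ck$ and a point $z\in2^{-n}(\mathbb Z+i\mathbb Z)$ such that
\[
|c'-c''|\le C/B_k,\qquad\dist(z,J_{c'})<2^{-n},\qquad\dist(z,K_{c''})>2^{1-n}.
\]
\end{Lm}
\begin{proof}
Take the subwindow of $W$ of level $k$ with $p_j=2$ for $k_0<j\le k$, and identify it with $[-2,1/4]$ by tuning. The images of the intervals $\Gamma_\ell$ have disjoint interiors. So one of them, with $B_k/10\le\ell\le B_k/5$, has length at most $C/B_k$. Let $c',c''$ be the images of $\gamma',\gamma''$. They belong to $\mathcal S$.

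Let $c$ be either of these parameters, and let $\gamma$ be the corresponding one of $\gamma',\gamma''$. The complex bounds for infinitely renormalizable real quadratic polynomials hold at all levels with an absolute constant \cite{LS,LY,Ly2}. So the Straightening Theorem \cite{DH} gives conjugacies $h_j$ from real quadratic polynomials to the renormalizations $g_j$ of $f_c$. They are defined and uniformly quasisymmetric on a fixed large disk, and $\diam h_j(D(0,3))\asymp d_j$. For $k_0<j\le k$ we have $d_j\asymp d_{j-1}$, so $d_k\ge2^{-Ck}$. Put $\alpha_j=h_j(\alpha)$.

\emph{Holes near $\alpha_k$.} Fix a small $b_1>0$. We claim that for $k_0\le j\le k$ the disk $D(\alpha_j,b_1d_j)$ contains a disk of radius $C^{-(j-k_0+1)}$ which misses $K_c$. For $j=k_0$ this follows from compactness of $\mathcal S\cap W$, since $\alpha_{k_0}\in J_c$ depends continuously on $c$ and escaping is an open condition.

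For $j>k_0$ the point $\alpha_{j-1}$ lies in the Julia set of $g_j$. So $D(\alpha_{j-1},b_1d_{j-1})\subset h_j(D(0,3))$ if $b_1$ is small. For parameters in $[-2,-1.4]$ the point $\alpha$ is repelling. By compactness, a disk of fixed radius about it covers $D(0,3)$ after a bounded number $i$ of iterations. So the center of the hole of level $j-1$ has the form $g_j^i(x)$ with $x\in D(\alpha_j,b_1d_j/2)$. The map $g_j^i$ has bounded derivative on $D(x,d_j/C)$. Hence $x$ is the center of a hole which is smaller by at most a constant factor. This proves the claim.

\emph{The picture near the critical value.} Let $\Psi$ be $h_k$ followed by the univalent branch of $f_c^{-(q_k-1)}$ which sends $g_k(0)$ to $c$. Then $\Psi(\gamma)=c$ and $\Psi(J_\gamma)\subset J_c$. Also, $\Psi$ is uniformly quasisymmetric on $D(0,3)$, with image of diameter comparable to $d_k^2\ge2^{-Ck}$.

Put $S=2^{-C_4k}$, with $C_4$ large. Quasisymmetric maps are bi-H\"older. So any $s$ with $\diam\Psi(D(\gamma,s))\asymp S$ satisfies
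\[
\ell^{-1/2}\le(S/C)^C\le s\le C(2^{Ck}S)^{1/C}.
\]
For $c'$, part 1) of Lemma \ref{LmModel} shows that every point of $D(c',2S)$ is within $CS(2^{Ck}S)^{1/C}$ of $J_{c'}$.

For $c''$, consider $\Psi\circ\chi\circ h_k^{-1}$, with $\chi$ from part 2) of that lemma. It is an inverse branch of an iterate of $f_{c''}$. For a suitable $s$, and if $b_1$ is small, it maps $D(\alpha_k,2b_1d_k)$ univalently into $D(c'',S)$, with derivative at least $S/Cd_k$ at $\alpha_k$. By the claim and the Koebe estimates, $D(c'',S)$ contains a disk of radius $2^{-Ck}S$ which misses $K_{c''}$.

The constants $C$ here do not depend on $C_4$. So for large $C_4$ the first of the two scales is much smaller than the second. Since $|c'-c''|\ll S$, we can choose $2^{-n}$ between them, and take for $z$ a grid point nearest to the center of the last disk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThReal}, part 2)]
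Fix a machine and an integer $A$. Let $X$ be the set of $c\in\mathcal S$ for which this machine computes $J_c$ in time $n^A+A$. By the Baire Theorem, it suffices to show that $X$ is nowhere dense in $\mathcal S$.

Nested windows shrink to points \cite{GS,Ly1}. So every non-empty open subset of $\mathcal S$ contains a non-empty set of the form $\mathcal S\cap W$. Choose a large $k$ with $\log B_k\ge k^{A+2}$, and apply Lemma \ref{LmPair}. Then $|c'-c''|<2^{-n^A-A-2}$. Hence all parameters close to $c'$ or $c''$ have oracles whose first $n^A+A$ values coincide. On the input $(n,z)$, the machine behaves in the same way for all these oracles during its first $n^A+A$ steps.

The set $J_c$ is lower semicontinuous in $c$, and $K_c$ is upper semicontinuous \cite{Do}. So the correct answer is $1$ for all $c$ near $c'$, and $0$ for all $c$ near $c''$. Therefore $X$ misses a neighborhood of one of these two points.
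\end{proof}

\section{Remarks and open questions.}

We have worked throughout with quadratic polynomials. Theorem \ref{ThBounded} includes the Feigenbaum polynomial, the case left open in \cite{DY1}. The fixed point $F$ itself is only quadratic-like, and is not formally covered by our statements. We expect the method to extend to quadratic-like and to rational maps, but have not carried this out.

The algorithm of Section 4 makes no use of renormalization, and applies equally to Siegel and Cremer maps. For any given class of maps, what remains is to estimate the folding time. Theorem \ref{ThReal} shows that some such hypothesis is needed. We do not know to what extent a polynomial bound on $\log\tau_c(n)$ is necessary for an individual parameter.

Dudko and Yampolsky asked in \cite{DY2} whether $J_c$ is poly-time for almost every complex $c$, and in \cite{DY3} whether some Cremer Julia set is poly-time. By the Main Theorem, positive answers would follow from a positive answer to a question with no computation in it.

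\begin{question}
Is $\log\tau_c(n)$ polynomially bounded for almost every $c\in\C$? Is it so for some Cremer parameter?
\end{question}

\begin{thebibliography}{BBY}
\bibitem[AL]{AL} A. Avila, M. Lyubich, \emph{Hausdorff dimension and conformal measures of Feigenbaum Julia sets}, J. Amer. Math. Soc. 21 (2008).
\bibitem[BBY]{BBY} I. Binder, M. Braverman, M. Yampolsky, \emph{On computational complexity of Siegel Julia sets}, Comm. Math. Phys. 264 (2006).
\bibitem[Br1]{Br1} M. Braverman, \emph{Hyperbolic Julia sets are poly-time computable}, Electron. Notes Theor. Comput. Sci. 120 (2005).
\bibitem[Br2]{Br2} M. Braverman, \emph{Parabolic Julia sets are polynomial time computable}, Nonlinearity 19 (2006).
\bibitem[BY]{BY} M. Braverman, M. Yampolsky, \emph{Computability of Julia sets}, Algorithms and Computation in Mathematics 23, Springer.
\bibitem[Do]{Do} A. Douady, \emph{Does a Julia set depend continuously on the polynomial?}, in Complex Dynamical Systems (Cincinnati, 1994), Amer. Math. Soc.
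\bibitem[DH]{DH} A. Douady, J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).
\bibitem[Du]{Du} A. Dudko, \emph{Computability of the Julia set. Nonrecurrent critical orbits}, arXiv:1109.2946.
\bibitem[DY1]{DY1} A. Dudko, M. Yampolsky, \emph{Poly-time computability of the Feigenbaum Julia set}, arXiv:1404.1236.
\bibitem[DY2]{DY2} A. Dudko, M. Yampolsky, \emph{Almost every real quadratic polynomial has a poly-time computable Julia set}, arXiv:1702.05768.
\bibitem[DY3]{DY3} A. Dudko, M. Yampolsky, \emph{On computational complexity of Cremer Julia sets}, arXiv:1907.11047.
\bibitem[DL]{DL} D. Dudko, M. Lyubich, \emph{MLC at Feigenbaum points}, arXiv:2309.02107.
\bibitem[GS]{GS} J. Graczyk, G. \'Swi\k{a}tek, \emph{Generic hyperbolicity in the logistic family}, Ann. of Math. 146 (1997).
\bibitem[Ka]{Ka} J. Kahn, \emph{A priori bounds for some infinitely renormalizable quadratics: I. Bounded primitive combinatorics}, arXiv:math/0609045.
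\bibitem[LPS]{LPS} G. Levin, F. Przytycki, W. Shen, \emph{The Lyapunov exponent of holomorphic maps}, arXiv:1304.6178.
\bibitem[LS]{LS} G. Levin, S. van Strien, \emph{Local connectivity of the Julia set of real polynomials}, Ann. of Math. 147 (1998).
\bibitem[Ly1]{Ly1} M. Lyubich, \emph{Dynamics of quadratic polynomials, I--II}, Acta Math. 178 (1997).
\bibitem[Ly2]{Ly2} M. Lyubich, \emph{Almost every real quadratic map is either regular or stochastic}, Ann. of Math. 156 (2002).
\bibitem[LY]{LY} M. Lyubich, M. Yampolsky, \emph{Dynamics of quadratic polynomials: complex bounds for real maps}, Ann. Inst. Fourier 47 (1997).
\bibitem[Mc]{Mc} C. McMullen, \emph{Renormalization and 3-manifolds which fiber over the circle}, Princeton University Press, 1996.
\bibitem[MS]{MS} W. de Melo, S. van Strien, \emph{One-dimensional dynamics}, Springer, 1993.
\bibitem[Pr]{Pr} F. Przytycki, \emph{Iterations of holomorphic Collet--Eckmann maps: conformal and invariant measures}, Trans. Amer. Math. Soc. 350 (1998).
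\bibitem[Re]{Re} R. Rettinger, \emph{A fast algorithm for Julia sets of hyperbolic rational functions}, Electron. Notes Theor. Comput. Sci. 120 (2005).
\bibitem[RY]{RY} C. Rojas, M. Yampolsky, \emph{Real quadratic Julia sets can have arbitrarily high complexity}, arXiv:1904.06204.
\end{thebibliography}

\end{document}
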